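\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\vare}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ha}{Ha}

\newtheorem{Theo}{Theorem}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theo]{Remark}
\newtheorem{Defn}[Theo]{Definition}

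\begin{document}

\title{A Class Number Formula for $p$-Tower Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The class number formula gives the degree of the first step of the
$p$-class field tower over a quadratic imaginary number field.  We
prove a formula for the degree of the whole tower when its Galois
group has Zassenhaus type $(3,3)$, the generic type in $p$-rank two,
and $p\geq 5$ does not divide the discriminant $-N$.  The degree is
the $p$-class number times the cube of the order of an explicit cyclic
group of torsion modular forms of weight one and level $N$.  The same
forms decide whether the type is $(3,3)$.  Such towers were recently
shown to be finite by Luo.  As an application of the formula we make
their finiteness effective: the degree is at most
$\exp(N^{1+o(1)})$, and the length is at most $(1+o(1))\log_2N$,
uniformly in $p$.
\end{abstract}
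\maketitle

\section{Introduction}

Inequalities of Golod-Shafarevich type bound a $p$-class field tower
from below.  Over a quadratic imaginary number field $K$, with $p$
odd, they show that a finite non-cyclic $p$-tower group has Zassenhaus
type $(3,3)$, $(3,5)$ or $(3,7)$ (\cite{KV}), and McLeman's
Golod-Shafarevich equality (\cite{Mc09}) extracts from them a lower
bound for the order of the group.  Upper bounds are much harder to
come by.  McLeman conjectured in \cite{Mc08} that a tower of $p$-rank
two is finite exactly when its type is $(3,3)$.  Ahlqvist and Carlson
(\cite{AC}) showed that this condition is not necessary.  For $p\geq
5$, Pink (\cite{Pi}) reduced its sufficiency to a case of the
Fontaine-Mazur conjecture, and Luo (\cite{Lu}), using a modularity
theorem of X.~Zhang, has now proved that these towers are finite.

This leaves the question of how large they are.  Group theory alone
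cannot answer it, since abstract groups of type $(3,3)$ with a fixed
abelianization can have arbitrarily large finite order (see \cite{BB}
for $p=3$).  Our principal result (Theorem \ref{formula}) is an exact
answer.  Let $K$ have discriminant $-N$, character $\chi$ and
$p$-class number $h$, and suppose that $p\geq5$ and $p\nmid N$.  Let
$M^-$ be the group of Katz modular forms of weight one, level $N$ and
character $\chi$, with coefficients in $\Q_p/\Z_p$, which belong to
the Eisenstein maximal ideal and satisfy $a_n=0$ whenever $\chi(n)=1$.
We show that the tower $K^{(\infty)}/K$ has type $(3,3)$ if and only
if $M^-$ is non-trivial and cyclic, and that in this case
\begin{align*}
[K^{(\infty)}:K]=h\cdot|M^-|^3.
\end{align*}
The right-hand side involves no extension of $K$, and can be estimated
by linear algebra with $q$-expansions.  In Theorem \ref{bound} we
deduce that
\begin{align*}
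\log\,[K^{(\infty)}:K]\ll N\log N\log\log N
\end{align*}
with an absolute implied constant, and that the tower stops after at
most $\log_2N+O(\log\log N)$ steps.  We know of no earlier upper bound
for either quantity in terms of the discriminant.

The proof compares both sides of the formula with the universal ring
$R$ of two-dimensional pseudocharacters of $\Gal(K^{(\infty)}/\Q)$.
In Section \ref{modular} we identify the dual of $R$ with a group of
weight one forms.  The part of $R$ that matters to us is torsion, so
modularity of its characteristic zero points is not enough.  In
Section \ref{groups} we show that this torsion measures the order of
the $p$-tower group exactly, and derive the formula and the bound.

\section{Background}

Throughout, $p\geq5$ is a prime and $K$ is a quadratic imaginary
number field of discriminant $-N$, with $p\nmid N$ and $N\geq5$.  (The
two fields with $N<5$ have class number one.)  We write $\chi$ for the
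character of $K$ and $\vare$ for the $p$-adic cyclotomic character.
Frobenius elements are arithmetic, and subgroups of profinite groups
are closed.  Let $K^{(\infty)}$ be the maximal unramified
pro-$p$-extension of $K$, let $G=\Gal(K^{(\infty)}/K)$ be the
\emph{$p$-tower group}, and put $h=|G^{\mathrm{ab}}|$.  The length
$\ell_p(K)$ of the tower is the derived length of $G$.  A complex
conjugation $\sigma$ gives a decomposition $\wt
G:=\Gal(K^{(\infty)}/\Q)=G\rtimes\langle\sigma\rangle$.

By Shafarevich and Koch-Venkov (\cite{KV}), $G$ is a \emph{Schur
$\sigma$-group}: its abelianization is finite, and it is the quotient
of a free pro-$p$-group $F$ on $d(G)$ generators by $d(G)$ relations,
with all generators and relations inverted by $\sigma$.  The relations
then lie in the third term of the Zassenhaus filtration $F_n$.  When
$d(G)=2$, call the generators $x,y$ and put $z=[x,y]$.  The space
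$F_3/F_4$ has basis $[z,x],[z,y]$, and $G$ has \emph{Zassenhaus type}
(or \emph{Z-type}) $(3,3)$ if the two relations span it.

\subsection{Modular Forms}

We use the model of $X_1(N)$ over $\Z_p$ on which the cusp $\infty$ is
rational, and refer to \cite{Gr} for standard facts.  For a
$\Z_p$-module $B$, let $M_k(B)$ be the part of
$H^0(X_1(N),\omega^k\otimes B)$ on which the diamond operators act
through $\chi$.  A form is determined by its $q$-expansion, and for
every prime $\ell$ the operator $T_\ell$ acts by
\begin{align*}
a_n(T_\ell f)=a_{n\ell}(f)+\chi(\ell)\ell^{k-1}a_{n/\ell}(f).
\end{align*}
We will use three further facts.
\begin{itemize}
\item As $\chi$ is primitive, $M_k(\ol\Q_p)$ has a basis of newforms,
cuspidal or Eisenstein.
\item As $p\nmid6N$, the Sylow $p$-subgroup of the group of diamond
operators acts freely on $X_1(N)$.  Vanishing of $H^1$ on the quotient
curve shows that $M_k(\Z_p)\to M_k(\Z/p^n)$ is onto for $k\geq2$.  The
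same holds for $k=1$ if poles are allowed at the cusps.
\item Mod $p$ forms with the same non-zero $q$-expansion have weights
congruent modulo $p-1$.  So a form of odd weight, even one with poles
at the supersingular points, is determined by its coefficients $a_n$
with $n\geq1$.  Likewise, a form of odd weight over $\Q_p$ is integral
as soon as these coefficients are.
\end{itemize}

\begin{Defn}
Let $M$ be the direct summand of $M_1(\Q_p/\Z_p)$ on which
$T_\ell-1-\chi(\ell)$ is locally nilpotent for all primes $\ell\nmid
Np$, and set
\begin{align*}
M^-:=\{f\in M\mid a_n(f)=0\text{ whenever }\chi(n)=1\}.
\end{align*}
\end{Defn}

\subsection{Pseudocharacters}\label{pseudo}

Let $H$ be a finitely generated pro-$p$-group with an involution
$\sigma$, let $\wt H=H\rtimes\langle\sigma\rangle$, and write $\chi$
also for the non-trivial character of $\wt H/H$.  Fix a character
$\nu:\wt H\to1+p\Z_p$.  If $B$ is a complete noetherian local
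$\Z_p$-algebra with residue field $\F_p$, a \emph{pseudocharacter of
determinant $\chi\nu$} will mean a continuous class function $t:\wt
H\to B$ which reduces to $1+\chi$ and satisfies
\begin{align*}
t(1)=2,\qquad t(g)t(g')=t(gg')+\chi\nu(g)\,t(g^{-1}g').
\end{align*}

The universal pseudocharacter has a concrete description.  Choose
generators of $H$, each fixed or inverted by $\sigma$.  Introduce a
variable $s$ of weight $0$ for each fixed generator $g$, and variables
$b_i,c_i$ of weights $1,-1$ for each inverted generator $g_i$.  Let
$S=\bigoplus_{w\in\Z}S_w$, where $S_w$ consists of the power series
over $\Z_p$ which are homogeneous of weight $w$.  Then $S_0$ is a
complete noetherian local ring, and $S$ is generated over it by the
$b_i$ and $c_i$.  Put $\rho(\sigma)=\diag(1,-1)$ and
\begin{align*}
\rho(g)=\begin{pmatrix}1+s&0\\0&\nu(g)(1+s)^{-1}\end{pmatrix},\qquad
\rho(g_i)=\begin{pmatrix}\sqrt{1+b_ic_i}&b_i\\c_i&\sqrt{1+b_ic_i}\end{pmatrix}.
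\end{align*}
This defines a continuous representation of the free pro-$p$-group,
extended by $\sigma$, into
$\left(\begin{smallmatrix}S_0&S_1\\S_{-1}&S_0\end{smallmatrix}\right)$.
Let $A(H)$ be the graded quotient of $S$ by the entries of
$\rho(r)-1$, for $r$ running over the relations of $H$.  If $\sigma$
inverts $r$, then $\rho(r)$ has determinant one and equal diagonal
entries, so only its two off-diagonal entries are needed.

The weight zero part $A(H)_0$ is topologically generated by traces,
because the diagonal entries of $\rho(g)$ are
$\frac12(\tr\rho(g)\pm\tr\rho(\sigma g))$.  Moreover, every
pseudocharacter over $B$ is the trace of a representation of the above
shape over a graded ring with weight zero part $B$ (\cite{BC},
Sections 1.3 and 1.4; see also \cite{WE}).  Hence $\tr\rho:\wt H\to
A(H)_0$ is the universal pseudocharacter.

\begin{Defn}
Let $R=A(G)_0$, taken with $\nu=1$, and let $t:\wt G\to R$ be the
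universal pseudocharacter.  The pseudocharacter $\chi t$ defines an
involution of $R$.  We write $R=R^+\oplus R^-$ for the decomposition
into its eigenspaces.
\end{Defn}

We need three results from the theory of Galois deformations.  The
first extends work of Skinner and Wiles (\cite{SW}).

\begin{Theo}[Pan, \cite{Pa}]\label{pan}\
\begin{enumerate}[(a)]
\item Let $B$ be a complete noetherian local $\F_p$-algebra with
residue field $\F_p$, and let $t:G_\Q\to B$ be a finitely ramified
pseudocharacter of determinant $\chi$ lifting $1+\chi$.  Suppose
$t|_{G_{\Q_p}}=\psi+\chi\psi^{-1}$ for an unramified character
$\psi:G_{\Q_p}\to B^\times$.  Then the values of $t$ and $\psi$
generate a finite ring.
\item Every continuous, irreducible, odd, finitely ramified
representation $G_\Q\to\mathrm{GL}_2(\ol\Q_p)$ which is de Rham at $p$
with distinct Hodge-Tate weights comes, up to twist, from a cuspidal
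eigenform.
\end{enumerate}
\end{Theo}

Part (a) is the finiteness of the ordinary pseudodeformation ring over
the Iwasawa algebra (\cite{Pa}, Theorem 5.1.2 if $\chi(p)=-1$ and
Theorem 6.1.2 if $\chi(p)=1$), read modulo the maximal ideal of that
algebra.  Part (b) is the main theorem of \cite{Pa}.

\begin{Theo}[Newton-Thorne, \cite{NT}]\label{nt}
Let $r$ be the $p$-adic representation of a cuspidal newform of weight
at least $2$ which does not have complex multiplication by a subfield
of $\Q(\mu_{p^\infty})$.  Then $H^1_f(\Q,\ad r)=0$.
\end{Theo}

\begin{Theo}[Calegari-Specter, \cite{CS}]\label{cs}
The Hecke algebra of $H^0(X_1(N),\omega\otimes\Q_p/\Z_p)$ carries a
two-dimensional pseudorepresentation of $G_\Q$, unramified outside
$N\infty$, whose trace at $\Frob_\ell$ is $T_\ell$ for every prime
$\ell\nmid N$, including $\ell=p$.
\end{Theo}

\section{The Tower and Forms of Weight One}\label{modular}

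In this section we show that $M$ is the Pontryagin dual of $R$.  For
an irreducible residual representation, results of this kind are due
to Calegari and Geraghty (\cite{CG}) and to Calegari (\cite{Ca}).  As
in \cite{BT} and \cite{Ca}, we reach weight one through ordinary forms
of higher weight.  In the reducible case, Wake and Wang-Erickson
(\cite{WWE}) compare ordinary deformation rings with Hecke algebras
under hypotheses on class groups.  We cannot impose such hypotheses,
and so we give a complete argument.

\subsection{An Ordinary Deformation Ring}

Let $P$ be the Galois group of the maximal pro-$p$-extension of $K$
unramified outside $p$, and let $\wt P=P\rtimes\langle\sigma\rangle$.
By class field theory $(P^{\mathrm{ab}})^+\cong\Z_p$, while
$(P^{\mathrm{ab}})^-$ has $\Z_p$-rank one.  Let $d\geq1$ be the
minimal number of generators of the latter.  Leopoldt's conjecture
holds trivially for $K$, so $H_2(P,\Z_p)=0$ (\cite{NSW}, Theorem
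10.3.6).  Thus $H_2(P,\F_p)\cong P^{\mathrm{ab}}[p]$ has dimension
$d-1$, and $\sigma$ acts on it by $-1$.  It follows that $P$ has a
presentation with one fixed generator, $d$ inverted generators and
$d-1$ inverted relations.

Let $D$ be the Galois group over $\Q_p$ of the maximal
pro-$p$-extension of a completion $K_{\mathfrak p}$ above $p$.  The
group $K_{\mathfrak p}^\times/p$ is the sum of $\F_p$ and the residue
field.  Let $\phi\in D$ be a Frobenius element, and let $\gamma$ be an
element of inertia which maps to a normal basis generator of the
residue field.  Then $\phi$ and $\gamma$ generate $D$.  The quotient of
$D$ by the normal closure of $\gamma$ is procyclic, so this normal
closure is the whole inertia group.

Fix $k>1$ with $k\equiv1\pmod{p-1}$, and fix $\eta\in\{1,\chi(p)\}$.
Apply the construction of Section \ref{pseudo} to $P$ with
$\nu=\vare^{k-1}$, adjoining one more variable $a$ of weight zero, and
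put $\alpha=\eta+a$.  The variables of $S$ are now
$s,a,b_1,\ldots,b_d,c_1,\ldots,c_d$.  The relations of $P$ contribute
elements $B_1,\ldots,B_{d-1}\in S_1$ and $C_1,\ldots,C_{d-1}\in
S_{-1}$.  Lift $\phi$ and $\gamma$ to words in the generators and
$\sigma$, and form the $2\times4$ matrix
\begin{align*}
\Xi=\bigl(\,\rho(\phi)-\alpha\ \big|\ \rho(\gamma)-1\,\bigr).
\end{align*}
Let $A$ be the graded quotient of $S$ by the $B_i$, the $C_i$ and the
$2\times2$ minors of $\Xi$.  (For similar descriptions of ordinary
local deformation rings, see \cite{Sn}.)  The ring $A_0$ is
topologically generated by $\alpha$ and the values of $t=\tr\rho$.

Let $\psi:D\to A_0^\times$ be the unramified character with
$\psi(\phi)=\alpha$.  The $g\in D$ for which $\rho(g)-\psi(g)$ lies in
the right ideal generated by the two blocks of $\Xi$ form a closed
subgroup containing $\phi$ and $\gamma$.  So for a row vector $v$ over
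any $A$-algebra,
\begin{align}\label{row}
v\,\Xi=0\quad\Longrightarrow\quad v\rho(g)=\psi(g)v\ \text{ for all }g\in D.
\end{align}

We do not know that $A$ has the expected dimension, because its
reducible locus may be large.  The next lemma shows that this does no
harm in weight zero.  Bounding the weights that occur in local
cohomology is a device from geometric invariant theory (\cite{Te},
\cite{HL}).

\begin{Lemma}\label{flat}
The ring $A_0$ is a free $\Z_p$-module of finite rank.
\end{Lemma}
\begin{proof}
Write $\ol S=S/p$, and consider its ideals $\fb=(s,a,b_1,\ldots,b_d)$
and $\fc=(s,a,c_1,\ldots,c_d)$.  Let $\mathfrak q$ be a minimal prime
of $A/p$, which is necessarily homogeneous.  Over the fraction field
of $A/\mathfrak q$, some non-zero row vector is killed by $\Xi$, so
$t|_D=\psi+\chi\psi^{-1}$ by \eqref{row}.  By Theorem \ref{pan}(a),
the domain $(A/\mathfrak q)_0$ is finite, and hence is $\F_p$.  This
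shows that $A_0/p$ is artinian, so that $A_0$ is finite over $\Z_p$.
It also shows that $\mathfrak q$ contains $s$, $a$ and all $b_ic_j$.
Thus $A/p$ is supported on $V(\fb)\cup V(\fc)$.

Let $\cC$ be the tensor product over $S$ of the Koszul complex on the
$B_i$ and $C_i$ with the Eagon-Northcott complex of $\Xi:U\to U'$
(\cite{Ei}, Section A2.6),
\begin{align*}
0\to\textstyle\bigwedge^4U\otimes(\mathrm{Sym}^2U')^*\to
\bigwedge^3U\otimes U'^*\to\bigwedge^2U\to\bigwedge^2U'=S.
\end{align*}
Here $U$ is free on generators of weights
$-\frac12,\frac12,-\frac12,\frac12$, and $U'$ is free on generators of
weights $-\frac12,\frac12$.  So every generator in the displayed
complex has weight $-1$, $0$ or $1$.  We have $H_0(\cC)=A$, and $\cC$
is exact away from the support of $A$.  Furthermore:
\begin{enumerate}[(i)]
\item $\cC_i=0$ for $i>2(d-1)+3=2d+1$.
\item For $i>d+2$, the generators of $\cC_i$ have weights strictly
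between $-d$ and $d$.
\end{enumerate}
To see (ii), note that a generator of weight at least $d$ must involve
all of the $B_i$ and none of the $C_i$, so its homological degree is
at most $(d-1)+3$.  The case of weight at most $-d$ is symmetric.

Put $\ol\cC=\cC/p$.  Its homology is supported on $V(\fb\cap\fc)$, so
$R\Gamma_{\fb\cap\fc}(\ol\cC)=\ol\cC$.  The Mayer-Vietoris sequence of
local cohomology then gives an exact sequence of graded modules
\begin{align*}
H^{-1}R\Gamma_\fb(\ol\cC)\oplus H^{-1}R\Gamma_\fc(\ol\cC)\to
H_1(\ol\cC)\to H^0R\Gamma_{\fb+\fc}(\ol\cC).
\end{align*}
If an ideal $I$ of $\ol S$ is generated by a regular sequence of length
$n$, then $H^jR\Gamma_I(\ol\cC)=H_{n-j}(H^n_I(\ol S)\otimes\ol\cC)$.
For $\fb+\fc$ we have $n=2d+2$, so the last term vanishes by (i).  For
$\fb$ we have $n=d+2$.  The module $H^{d+2}_\fb(\ol S)$ is spanned by
the monomials with negative exponents in $s,a,b_1,\ldots,b_d$ and
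non-negative exponents in the $c_i$, all of which have weight at most
$-d$.  By (ii), $H^{d+2}_\fb(\ol S)\otimes\ol\cC_{d+3}$ vanishes in
weight zero.  The same holds for $\fc$.  Therefore $H_1(\ol\cC)$
vanishes in weight zero.  Since it surjects onto $A[p]$, we get
$A_0[p]=0$.
\end{proof}

Next we define Hecke elements in $A_0$.  For a prime $\ell\nmid Np$,
put $t_\ell=t(\Frob_\ell)$.  For $\ell\mid N$, the inertia group in
$\wt P$ has order two.  If $i_\ell$ is its generator, put
$t_\ell=\frac12(t(\Frob_\ell)+t(i_\ell\Frob_\ell))$.  Finally, put
$t_p=\alpha+\chi(p)p^{k-1}\alpha^{-1}$, and define $t_n$ for all
$n\geq1$ by the formal identity
\begin{align}\label{euler}
\sum_{n\geq1}t_nn^{-w}=\prod_\ell\bigl(1-t_\ell\ell^{-w}+\chi(\ell)\ell^{k-1-2w}\bigr)^{-1}.
\end{align}

\begin{Lemma}\label{weightk}
For all but finitely many $k$, and for every linear map
$\lambda:A_0\to\Z/p^e$, there is a form $f\in M_k(\Z/p^e)$ with
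$a_n(f)=\lambda(t_n)$ for all $n\geq1$.
\end{Lemma}
\begin{proof}
By Lemma \ref{flat}, $\lambda$ lifts to a linear map $A_0\to\Z_p$.  It
is therefore enough to show that each local factor $\cO$ of the
artinian ring $A_0[1/p]$ is a field, in which the $t_n$ are the
coefficients of an eigenform of weight $k$, level $N$ and character
$\chi$.  Let $E$ be the residue field of $\cO$.

Suppose first that some $b_ic_j$ is non-zero in $E$.  Then
$A\otimes_{A_0}\cO=\cO[b_i^{\pm1}]$, and setting $b_i=1$ gives a
representation $\rho_\cO$ over $\cO$.  Its reduction $r$ over $E$
preserves neither eigenline of $\sigma$, so it is absolutely
irreducible.  Since $\det\rho(\gamma)=\vare(\gamma)^{k-1}\neq1$, some
entry of $\Xi$ is a unit of $\cO$, and hence a unimodular row vector
is killed by $\Xi$.  By \eqref{row}, $\rho_\cO|_D$ has an unramified
quotient whose kernel is an unramified twist of $\vare^{k-1}$.  As
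$k>2$, such an extension is crystalline.  Inertia at $\ell\mid N$ acts
through $1\oplus\chi$.  By Theorem \ref{pan}(b) and local-global
compatibility, $r$ comes from a newform of weight $k$, level $N$ and
character $\chi$, whose coefficients are the images of the $t_n$.

If $\cO\neq E$, there is a surjection from $\cO$ onto the dual numbers
over $E$, and $\rho_\cO$ gives a class in $H^1_f(\Q,\ad r)$.  Any CM
field of a form of level $N$ is unramified at $p$, so this class is
zero by Theorem \ref{nt}.  Then $t$ and $\alpha$ map into $E$, which
contradicts surjectivity.

Suppose instead that all $b_ic_j$ vanish in $E$.  Then the diagonal
entries $\rho_{11},\rho_{22}$ are characters over $E$.  One of them is
unramified at $p$, because $\det(\rho(\gamma)-1)=0$.  A character of
$\wt P$ which has pro-$p$ image and is unramified at $p$ is trivial.
So the pair is $(1,\chi\vare^{k-1})$ or $(\vare^{k-1},\chi)$.  We
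treat the first case, as the second follows by exchanging the two
coordinates.

Now $\rho_{22}(\gamma)-1$ is a unit of $\cO$, and $\Xi$ kills the
vector
\begin{align*}
v=\bigl(1,\ -\rho_{12}(\gamma)/(\rho_{22}(\gamma)-1)\bigr)
\end{align*}
over $A\otimes_{A_0}\cO$.  The function $\rho_{12}/\rho_{22}$ is a
cocycle with values in $(A_1\otimes_{A_0}E)(\chi\vare^{1-k})$, and by
\eqref{row} it is a coboundary on $D$.  Its restriction to the
cyclotomic $\Z_p$-extension $K_{\mathrm{cyc}}$ is thus an equivariant
homomorphism on the unramified Iwasawa module.  That module is
finitely generated and torsion over the Iwasawa algebra, so the
homomorphism is zero once we exclude finitely many $k$.  Since
$\sigma$ is central in $\Gal(K_{\mathrm{cyc}}/\Q)$ and acts by $-1$,
the cocycle is then a coboundary.  It vanishes at $\sigma$, so it is
zero.

The values of this cocycle span $A_1\otimes E$, so $A_1\otimes\cO=0$
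by Nakayama's lemma.  Hence $v=(1,0)$, and $\rho_{11}$ is a character
over $\cO$ which agrees with $\psi$ on $D$.  It is therefore trivial.
We conclude that $s=0$, $\alpha=1$ and $b_ic_j=0$ in $\cO$.  Thus
$\cO=\Q_p$, and $t_n=\sum_{j\mid n}\chi(j)j^{k-1}$ is the $n$-th
coefficient of an Eisenstein series.
\end{proof}

\subsection{Descent to Weight One}

Dividing by a power of $E_{p-1}$ turns the forms of Lemma
\ref{weightk} into forms of weight one, which may have poles at the
supersingular points.  The next lemma removes these poles.  It is in
the spirit of \cite{Ca} and of Schaeffer's Hecke stability method
(\cite{Sc}).  Let $\cW\subset\cV$ be the groups of sections of
$\omega\otimes\Q_p/\Z_p$ with character $\chi$ over the affine curve
$Y_1(N)$ and over its ordinary locus, respectively.  We view both as
groups of Laurent series in $q$.  On such series, $T_p=U+\chi(p)V$,
where $a_n(Ug)=a_{np}(g)$ and $Vg=g(q^p)$.

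\begin{Lemma}\label{poles}
Every finite $T_p$-stable subgroup of $\cV$ is contained in $\cW$.
\end{Lemma}
\begin{proof}
Elements of $\cW$ lift to characteristic zero, so $\cW$ is divisible
and $T_p$-stable.  Suppose the subgroup has non-zero image in
$\cV/\cW$.  By divisibility, each element of order $p$ in this image
is represented by a mod $p$ form $g$ of weight one with a pole at some
supersingular point.  The largest order $e\geq1$ of such a pole
depends only on the class of $g$.  Choose the class so that $e$ is
maximal.

The Hasse invariant $\Ha$ has simple zeros, so $Vg=g^p/\Ha$ has a
supersingular pole of order $pe+1$.  In weight at least $2$, the
operators $T_p$ and $U$ agree modulo $p$.  So
$Ug=T_p(\Ha^eg)/\Ha^e$ has supersingular poles of order at most $e$.
Hence $Ug+\chi(p)Vg$ has a pole of order $pe+1>e$, contradicting
maximality.
\end{proof}

Define $t_n\in R$ as before, but with $t_p=t(\Frob_p)$ and with $k=1$
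in \eqref{euler}.  By the Chebotarev density theorem, the $t_n$ with
$(n,N)=1$ span a dense subring of $R$.

\begin{Prop}\label{dual}
There is an isomorphism $\Hom_{\mathrm{cont}}(R,\Q_p/\Z_p)\to M$,
$\lambda\mapsto f_\lambda$, characterized by
$a_n(f_\lambda)=\lambda(t_n)$ for $n\geq1$.  It identifies $M^-$ with
the Pontryagin dual of $R^-$.
\end{Prop}
\begin{proof}
Let $J$ be an open ideal of $R$ containing $p^e$, and let
$\lambda:R/J\to\Z/p^e$ be linear.  Choose $k>e$ with
$k\equiv1\pmod{(p-1)p^{e-1}}$, avoiding the exceptions of Lemma
\ref{weightk}.  Put
\begin{align*}
R'=(R/J)[\alpha]/(\alpha^2-t_p\alpha+\chi(p)),\qquad \beta=t_p-\alpha,
\end{align*}
and extend $\lambda$ to $R'$ by $\lambda(r+r'\beta)=\lambda(r)$.  On
each local factor of $R'$, the element $\alpha$ reduces to some
$\eta\in\{1,\chi(p)\}$.  The representation of $\wt G$ over
$A(G)\otimes_RR'$ has determinant $\chi=\chi\vare^{k-1}$, and it
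satisfies $\rho(\gamma)=1$ and $\det(\rho(\phi)-\alpha)=0$.  So each
local factor of $R'$ receives a map from the corresponding ring $A_0$.

Write $\Theta=\sum_{n\geq1}t_nq^n\in R[[q]]$.  Comparing Euler factors
shows that these maps carry the series $\sum t_nq^n$ over $A_0$ to
$\Theta-\beta V\Theta$.  Apply Lemma \ref{weightk} to each local
factor and add the results.  We find that $\lambda(\Theta-\beta
V\Theta)=\lambda(\Theta)$ is the non-constant part of a form in
$M_k(\Z/p^e)$.  Divide this form by $E_{p-1}^{(k-1)/(p-1)}$, whose
$q$-expansion is $1$ modulo $p^e$.  This gives an element
$f_\lambda\in\cV$ which is holomorphic at the cusps and has the
required coefficients.  These coefficients determine it, so
\begin{align*}
T_\ell f_\lambda=f_{\lambda(t_\ell\,\cdot\,)}\qquad\text{for all primes }\ell.
\end{align*}
For fixed $J$, the $f_\lambda$ thus form a finite $T_p$-stable group.
They are holomorphic by Lemma \ref{poles}, and they lie in $M$ by the
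last display.  The map $\lambda\mapsto f_\lambda$ is injective by
density.

For surjectivity, let $\mathbb T$ be the algebra generated by all
$T_n$ acting on $M[p^e]$.  Multiplication by
$E_{p-1}^{(k-1)/(p-1)}$ embeds $M[p^e]$ in $M_k(\Z_p)/p^e$, compatibly
with $T_\ell$ for $\ell\neq p$.  Consider a newform in $M_k(\ol\Q_p)$
with $a_\ell\equiv1+\chi(\ell)$ for all $\ell\nmid Np$.  In its Galois
representation, $\Gal(\ol\Q/K)$ acts through a pro-$p$-group.  For
$\ell\mid N$, inertia acts through $1\oplus\chi$, and $a_\ell$ is the
eigenvalue of Frobenius on the invariant line.  In particular the
representation factors through $\wt P$.  The traces of these
representations form a pseudocharacter with values in the Eisenstein
factor of the Hecke algebra generated by the $T_\ell$, $\ell\neq p$, in
weight $k$.  We obtain a pseudocharacter $\wt P\to\mathbb T$ of
determinant $\chi$ with $t_\ell=T_\ell$ for $\ell\neq p$.  By Theorem
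\ref{cs} and Chebotarev, it factors through $\wt G$, and $t_p=T_p$.
So there is a homomorphism $R\to\mathbb T$ with $t_n\mapsto T_n$, and
any $f\in M[p^e]$ equals $f_\lambda$ for $\lambda(r)=a_1(rf)$.

Finally, for $(n,N)=1$, the involution of $R$ multiplies $t_n$ by
$\chi(n)$.  Hence $f_\lambda\in M^-$ if and only if $\lambda(R^+)=0$.
\end{proof}

\section{Groups of Z-Type $(3,3)$}\label{groups}

We now compute $R^-$ from a presentation of $G$.  From here on, $S$
and $\rho$ are the objects attached in Section \ref{pseudo} to the
$d(G)$ inverted generators of $G$.  Conjugation by
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ negates
$\rho(\sigma)$, so the involution of $R$ is induced by exchanging each
$b_i$ with $c_i$.

Suppose that $d(G)=2$, with generators $x,y$ and relations $r_1,r_2$.
Put
\begin{align*}
u_1=b_1c_1,\quad u_2=b_2c_2,\quad u_3=b_1c_2+b_2c_1,\quad\delta=b_1c_2-b_2c_1,
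\end{align*}
and $\Lambda=\Z_p[[u_1,u_2,u_3]]$.  Then $\delta^2=u_3^2-4u_1u_2$, and
$S_0=\Lambda\oplus\Lambda\delta$ is the decomposition into
eigenspaces.  Let $X$ and $Y$ be the off-diagonal parts of $\rho(x)$
and $\rho(y)$, and let $Z=XY-YX=\diag(\delta,-\delta)$.  Then
\begin{gather*}
X^2=u_1,\qquad Y^2=u_2,\qquad XY+YX=u_3,\\
[Z,X]=2u_3X-4u_1Y,\qquad[Z,Y]=4u_2X-2u_3Y.
\end{gather*}
The group $\rho(F)$ lies in the quaternion ring
$\cE=\Lambda\oplus\Lambda X\oplus\Lambda Y\oplus\Lambda Z$.  Since
$\sigma$ inverts $r_i$, we can write
\begin{align*}
\rho(r_i)=(\text{scalar})+P_{i1}X+P_{i2}Y,\qquad P_{ij}\in\Lambda.
\end{align*}

\begin{Lemma}\label{odd}
If $d(G)=2$, then $R^-\cong\Lambda/(P_{11},P_{12},P_{21},P_{22})$.
\end{Lemma}
\begin{proof}
The kernel of $S_0\to R$ is generated by the elements
$\sum_jP_{ij}b_jc_l$ and their conjugates under the involution.  Their
differences are the elements $\pm P_{ij}\delta$, and their sums lie in
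the ideal of $\Lambda$ generated by the $P_{ij}$.  So the odd part of
the kernel is $\delta$ times that ideal.
\end{proof}

Give $X$ and $Y$ degree one and the $u_i$ degree two.  Modulo $p$, the
map $\rho$ sends $F_n$ to elements congruent to $1$ in degrees less
than $n$.  The leading terms of $\rho([z,x])-1$ and $\rho([z,y])-1$
are $[Z,X]$ and $[Z,Y]$.  If $G$ has Z-type $(3,3)$, we may choose the
inverted relations so that $r_1\equiv[z,x]$ and $r_2\equiv[z,y]$
modulo $F_4$.  Then
\begin{align*}
(P_{ij})\equiv\begin{pmatrix}2u_3&-4u_1\\4u_2&-2u_3\end{pmatrix}
\pmod{(p)+(u_1,u_2,u_3)^2}.
\end{align*}
By Hensel's lemma, the quotient $\Lambda/(P_{12},P_{21},P_{11}-P_{22})$
is identified with $\Z_p$ by evaluation at a point $u^0\in(p\Z_p)^3$.
At this point $(P_{ij})$ is a scalar $\tau\in p\Z_p$, and Lemma
\ref{odd} gives
\begin{align}\label{tau}
R^-\cong\Z_p/\tau\Z_p.
\end{align}

\begin{Cor}\label{criterion}
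The dimension of $R^-/p$ is $0$ if $d(G)\leq1$, is $1$ if $G$ has
Z-type $(3,3)$, and is at least $2$ in all other cases.
\end{Cor}
\begin{proof}
If $d(G)\leq1$, the involution of $S_0$ is trivial.  The case of
Z-type $(3,3)$ is \eqref{tau}.  For any other group with $d(G)=2$, the
relations are linearly dependent in $F_3/F_4$.  The linear terms of
the $P_{ij}$ modulo $p$ then span a space of dimension at most two, and
Lemma \ref{odd} applies.  Finally, since the relations always lie in
$F_3$, the kernel of $S_0/p\to R/p$ has no terms of total degree less
than four in the $b_i$ and $c_i$.  So the elements $b_ic_j-b_jc_i$ with
$i<j$ are independent in $R^-/p$, which settles the case $d(G)\geq3$.
\end{proof}

\subsection{The Order of the Group}

Pink's theorem (\cite{Pi}) relates the infinite groups of Z-type
$(3,3)$ to forms of $\mathrm{PGL}_2$.  We will show that $\tau$
measures exactly how long a finite one agrees with such an analytic
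group.

For $u\in(p\Z_p)^3$, let $\cE(u)$ be the specialization of $\cE$ at
$u$.  Filter it by giving $X,Y$ degree one and $Z,p$ degree two.  The
multiplication rules show that this is a ring filtration.  Let
$\Gamma_n$ be the group of elements of norm one which are congruent to
$1$ in degrees less than $n$, and put $\Gamma=\Gamma(u)=\Gamma_1$.  As
$p\geq5$, the $p$-th power map multiplies leading terms by $p$.  Thus
$\gr\Gamma$ is a Lie algebra over $\F_p[\pi]$, where $\pi$ has degree
two and is induced by $p$-th powers.  It is free over $\F_p[\pi]$ with
basis $X,Y,Z$.  In particular, $|\Gamma/\Gamma_{2j+1}|=p^{3j}$.  The
logarithm maps $\Gamma_{2j+1}$ bijectively onto $p^jL$, where
$L=\Z_pX\oplus\Z_pY\oplus\Z_pZ$.

\begin{Lemma}\label{coinv}
For every $j\geq0$ we have
$\Gamma_{2j+1}/[\Gamma_{2j+1},\Gamma]\cong L/[L,L]$.  This group is
finite if and only if $u_3^2\neq4u_1u_2$.
\end{Lemma}
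\begin{proof}
Put $J_1=p^jL$ and $J_{i+1}=[J_i,L]$.  Since $[[L,L],L]\subset pL$, we
have $J_{i+2}\subset pJ_i$.  In the Campbell-Hausdorff series for a
product or a commutator, the terms of length $n$ have coefficients of
valuation at least $-\lfloor(n-1)/(p-1)\rfloor$.  Such a term with an
entry in $J_i$ therefore lies in $J_{i+1}$ if $n\geq2$, and in
$J_{i+2}$ if $n\geq3$.  It follows that $\exp J_i$ is a group, that
$\log$ induces an isomorphism $\exp J_i/\exp J_{i+1}\cong
J_i/J_{i+1}$, and that
\begin{align*}
\log[\exp v,\exp v']\equiv[v,v']\pmod{J_{i+2}}\qquad(v\in J_i,\ v'\in L).
\end{align*}
So these commutators generate $\exp J_{i+1}$ modulo $\exp J_{i+2}$ for
every $i\geq1$.  Hence $[\Gamma_{2j+1},\Gamma]=\exp J_2$, and the
quotient is $J_1/J_2\cong L/[L,L]$.  The last assertion follows from
the formulas for $[Z,X]$ and $[Z,Y]$.
\end{proof}

The next result is purely group-theoretic.

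\begin{Prop}\label{order}
Let $G$ be a Schur $\sigma$-group of Z-type $(3,3)$.  If $\tau=0$,
then $G$ surjects onto $\Gamma(u^0)$.  If $\tau$ has finite valuation
$m$, then for a suitable $\Gamma=\Gamma(u)$ there is a central
extension
\begin{align*}
1\to C\to G\to\Gamma/\Gamma_{2m+1}\to1\qquad\text{with }|C|=|G^{\mathrm{ab}}|.
\end{align*}
In that case $|G|=|G^{\mathrm{ab}}|\,p^{3m}$, and $G$ has nilpotency
class at most $2m+1$.
\end{Prop}
\begin{proof}
Filter $\Z_p[[F]]$ by giving $x-1$ and $y-1$ degree one and $p$ degree
two.  Let $F(n)$ be the induced filtration of $F$, and let $G(n)$ be
its image in $G$.  Since $p\geq5$, the associated graded group $\gr F$
is the free Lie algebra over $\F_p[\pi]$ on $x$ and $y$ (\cite{La},
II.3.2).  For any $u$, the map $\rho:F\to\Gamma(u)$ respects the
filtrations and is onto on graded Lie algebras.  So it maps $F(n)$
onto $\Gamma_n$.  If $\tau=0$ and $u=u^0$, it kills $r_1$ and $r_2$,
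which proves the first claim.

Now let $1\leq m<\infty$, and choose $u\equiv u^0\pmod{p^{m+1}}$ with
$u_3^2\neq4u_1u_2$.  The images of $r_1$ and $r_2$ in
$\Gamma=\Gamma(u)$ lie in $\Gamma_{2m+1}$ and have leading terms $\tau
X$ and $\tau Y$.  So $G$ surjects onto $\Gamma/\Gamma_{2m+1}$.  If $W$
is the kernel of $F\to\Gamma$, we can write
\begin{align*}
r_i=s_iw_i,\qquad s_i\in W,\quad w_1\in x^\tau F(2m+2),\quad w_2\in y^\tau F(2m+2).
\end{align*}
Recall that $F_4=F^p\gamma_4(F)$.  Hence, modulo $\pi\gr_1F$, the
classes of $r_1$ and $s_1$ in $\gr_3F$ equal $[z,x]$, and those of
$r_2$ and $s_2$ equal $[z,y]$.  The quotient of $\gr F$ by the ideal
generated by either pair is therefore spanned over $\F_p[\pi]$ by
$x,y,z$.  For the first pair, this says that $x,y,z$ span $\gr G$.  For
the second, it says that the classes $\ol s_1,\ol s_2$ generate the
whole kernel of $\gr F\to\gr\Gamma$.

By successive approximation, $s_1$ and $s_2$ generate $W$ as a normal
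subgroup, and
\begin{align}\label{deep}
W\cap F(5)\subset W^p\,[[W,F],F].
\end{align}
Indeed, in degree at least five the kernel is spanned by elements
obtained from $\ol s_1,\ol s_2$ by applying $\pi$ at least once or
taking at least two brackets.  These lift to the right-hand side of
\eqref{deep}.

By the Jacobi identity, $[[z,x],y]=[[z,y],x]$ in $\gr F$.  So $[\ol
s_1,y]-[\ol s_2,x]$ is a multiple of $\pi z$.  It dies in $\gr\Gamma$,
and hence is zero.  This means that
\begin{align*}
\xi:=[s_1,y][s_2,x]^{-1}\in W\cap F(5).
\end{align*}
In $G$ we have $s_i=w_i^{-1}$.  Thus $W$ maps into $G(2m+1)$, and $\xi$
maps into $G(2m+3)$ by \eqref{deep}.  On the other hand, the class of
$\xi$ in $\gr_{2m+2}G$ is that of $[x^{-\tau},y][y^{-\tau},x]^{-1}$,
which is $-2(\tau/p^m)\pi^mz$.  We conclude that
\begin{align*}
\pi^mz=0\quad\text{in }\gr G.
\end{align*}

Put $C=G(2m+1)$ and $Q=G/C$.  Since $x,y,z$ span $\gr G$, we have
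$|Q|\leq p^{3m}$, so $Q\cong\Gamma/\Gamma_{2m+1}$.  The involution
$\sigma$ acts on $\gr_nG$ by $(-1)^n$, and we have just shown that
$\gr_nG=0$ for even $n\geq2m+2$.  So $\sigma$ has no non-trivial fixed
point on any $C/G(n)$.  It follows that $C$ is abelian and inverted by
$\sigma$.  Inversion commutes with every automorphism of $C$, so $g$
and $\sigma(g)$ act alike on $C$ for all $g\in G$.  Taking $g=x$ and
$g=y$ shows that $C$ is central.  This also gives the bound on the
class.

It remains to find $|C|$.  Both $G$ and $\Gamma$ have two generators,
two relations and finite abelianization, so $H_2(\,\cdot\,,\Z_p)$
vanishes for both.  Their five-term sequences read
\begin{gather*}
0\to H_2(Q,\Z_p)\to C\to G^{\mathrm{ab}}\to Q^{\mathrm{ab}}\to0,\\
0\to H_2(Q,\Z_p)\to\Gamma_{2m+1}/[\Gamma_{2m+1},\Gamma]\to\Gamma^{\mathrm{ab}}\to Q^{\mathrm{ab}}\to0.
\end{gather*}
By Lemma \ref{coinv}, the two middle terms of the second sequence have
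the same order.  Hence $|H_2(Q,\Z_p)|=|Q^{\mathrm{ab}}|$, and the
first sequence gives $|C|=|G^{\mathrm{ab}}|$.
\end{proof}

We can now combine the two descriptions of $R^-$.

\begin{Theo}[A Class Number Formula for the Tower]\label{formula}
Let $K$ be a quadratic imaginary number field of discriminant $-N<-4$,
and let $p\geq5$ be a prime not dividing $N$.  The following are
equivalent:
\begin{enumerate}[(a)]
\item The $p$-tower group of $K$ is cyclic or has Z-type $(3,3)$.
\item The space $M^-[p]$ of mod $p$ forms has dimension at most one.
\item The group $M^-$ is finite and cyclic.
\end{enumerate}
When these conditions hold,
\begin{align*}
[K^{(\infty)}:K]=h\cdot|M^-|^3.
\end{align*}
\end{Theo}
\begin{proof}
Proposition \ref{dual} and Corollary \ref{criterion} show that (a) and
(b) are equivalent, and that $M^-=0$ exactly when $G$ is cyclic.  In
the cyclic case the formula is clear, and (c) always implies (b).  So
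let $G$ have Z-type $(3,3)$.  By \eqref{tau} and Propositions
\ref{dual} and \ref{order}, it only remains to show that $\tau\neq0$.
This follows from Luo's theorem, but it can also be seen directly.

If $\tau=0$, then $\Gamma(u^0)$ is a quotient of $G$, and so has
finite abelianization.  By Lemma \ref{coinv}, $\delta^2$ does not
vanish at $u^0$.  All the $P_{ij}$ do vanish there.  So evaluation at
$u^0$, with a choice of square root for $\delta$, is a homomorphism
$\theta$ from $R$ to the integers of a finite extension of $\Q_p$.  By
Proposition \ref{dual}, each continuous linear map $R\to\Z_p$ gives an
element of $\varprojlim M_1(\Z/p^e)=M_1(\Z_p)$.  Hence the
$\theta(t_n)$ are the coefficients of a classical eigenform of weight
one.  Its Galois representation has finite image (\cite{DS}), so
$\theta\circ t$ takes finitely many values.  But for $g\in G$, the
value $\theta(t(\sigma g))$ is $2\theta(\delta)$ times the
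$Z$-coordinate of the image of $g$ in $\Gamma(u^0)$.  This takes
infinitely many values, a contradiction.
\end{proof}

\subsection{Bounds in Terms of the Discriminant}

The forms in $M^-$ are torsion solutions of a system of linear
equations over $\Z$ which does not depend on $p$.  This lets us bound
all the towers of Z-type $(3,3)$ over $K$ at once.

\begin{Theo}\label{bound}
There is an absolute, effectively computable constant $c$ with the
following property.  Let $K$ be a quadratic imaginary number field of
discriminant $-N<-4$.  Let $\Sigma$ be the set of primes $p\nmid6N$
for which the $p$-tower group $G_p$ of $K$ has Z-type $(3,3)$.  Then
\begin{align*}
\sum_{p\in\Sigma}\log|G_p|\leq c\,N\log N\log\log N,
\end{align*}
and $\ell_p(K)\leq\log_2N+c\log\log N$ for every $p\in\Sigma$.
\end{Theo}
\begin{proof}
Let $\mu=[\mathrm{SL}_2(\Z):\Gamma_0(N)]\ll N\log\log N$.  By the
valence formula, a classical form of level $N$, character $\chi$ and
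weight at most $11$ is determined by $a_0,\ldots,a_{\mu-1}$.  Let
$L_k$ be the lattice of such forms of weight $k$ with integer
coefficients, so that $L_k\otimes\Z_p=M_k(\Z_p)$.  Define
\begin{align*}
\Phi:L_5\oplus L_7\to\Z^\mu,\qquad(g,g')\mapsto\bigl(a_n(E_6g-E_4g')\bigr)_{0\leq n<\mu},
\end{align*}
and let $\Delta$ be the order of the torsion subgroup of its cokernel.
The series $E_4$ and $E_6$ have constant term $1$ and no common zero.
So the kernel of $\Phi\otimes\Z_p$ consists of the pairs $(E_4f,E_6f)$
with $f\in M_1(\Z_p)$.

Let $p\in\Sigma$, and let $f$ generate the corresponding group $M^-$,
of order $p^m$.  View $f$ in $M_1(\Z/p^m)$, and lift $(E_4f,E_6f)$ to
an element $v\in(L_5\oplus L_7)\otimes\Z_p$.  Then $\Phi(v)=p^mw$ for
some $w\in\Z_p^\mu$.  As $w$ is torsion in the cokernel, we have
$\Delta w=\Phi(v')$ for some $v'$.  Thus $\Delta v-p^mv'$ lies in the
kernel, and so $\Delta f$ lifts to $M_1(\Z_p)$.  This puts $\Delta f$
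in a divisible subgroup of $M_1(\Q_p/\Z_p)$.  But $M^-$ is a finite
direct summand of that group, by Proposition \ref{dual} and Theorem
\ref{formula}.  Hence $\Delta f=0$, that is, $p^m\mid\Delta$.  By
Theorem \ref{formula}, $\prod_{p\in\Sigma}|G_p|$ divides
$h_K\Delta^3$, where $h_K\leq N$ is the class number of $K$.

To bound $\Delta$, we claim that for $k=5,7$ the space $L_k\otimes\Q$
is spanned by elements of $L_k$ whose first $\mu$ coefficients have
size $N^{O(1)}$.  For the cusp forms, take the sums $\sum_ga_j(g)g$
over all normalized cuspidal newforms $g$, for $1\leq j<\mu$.  These
have integer coefficients of the required size.  They span because the
vectors $(a_j(g))_{j<\mu}$ are linearly independent.  The Eisenstein
subspace is spanned by the series with
\begin{align*}
a_n=\sum_{j\mid n}\chi_1(n/j)\chi_2(j)j^{k-1}\qquad(n\geq1),
\end{align*}
where $\chi=\chi_1\chi_2$ is a factorization into characters of
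coprime conductors.  The constant term is $0$ or $-B_{k,\chi}/2k$.
Its numerator and denominator have size $N^{O(1)}$, because
$B_{k,\chi}=N^{k-1}\sum_{j=1}^N\chi(j)B_k(j/N)$.  This proves the
claim.

Apply $\Phi$ to these spanning elements.  We get an integer matrix
with $\mu$ rows and entries of size $N^{O(1)}$, whose rank is that of
$\Phi$.  Every minor whose size is this rank is divisible by $\Delta$,
and one of them is non-zero.  Therefore $\log\Delta\ll\mu\log N$,
which gives the first inequality.

For the second, Proposition \ref{order} shows that $G_p$ has class at
most $2m+1$, and so has derived length at most
$\lceil\log_2(2m+2)\rceil$.  The result follows from
$m\leq\log\Delta$.
\end{proof}

\section{Concluding Remarks}

The forms of weight one determine more than the degree of the tower.
For $g\in F$, the value $t(\sigma g)$ is $2\delta$ times the
$Z$-coordinate of $\rho(g)$.  Applying this to $g$, $gx$ and $gy$
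shows that, in Z-type $(3,3)$, an element of $G$ in the kernel of $t$
has trivial image in $\Gamma/\Gamma_{2m+1}$.  Thus the Hecke algebra
of $M$ cuts out a subfield of $K^{(\infty)}$ over which the rest of
the tower is central and has degree at most $h$.

Theorem \ref{formula} leaves out the primes dividing $N$, where the
descent to weight one would have to take place on a curve with bad
reduction.  It also leaves out $p=3$.  For that prime, Z-type $(3,3)$
splits into thirteen cases (\cite{AP}), and in three of them even
finiteness is left open in \cite{Lu}.  We note, however, that the
groups of Bartholdi and Bush (\cite{BB}) have orders $3^2\cdot3^{3n}$,
of the same shape as our formula.  We have no upper bound for the
finite towers of Z-type $(3,5)$ or $(3,7)$, where $M^-$ is no longer
cyclic.

Finally, we do not expect Theorem \ref{bound} to be sharp.  The
integer $\Delta$ accounts for the non-liftable forms of weight one at
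all maximal ideals, and the towers see only the Eisenstein ones.  It
would be very interesting to know whether, for a fixed $p$, the group
$M^-$ can be cyclic of arbitrarily large order.  By Proposition
\ref{order}, this is necessary for the towers of Z-type $(3,3)$ with
$p\nmid N$ to have unbounded length.

\end{document}
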